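\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Num}{\mathscr{N}}
\newcommand{\house}[1]{\overline{|#1|}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\title{On the number of roots of unity in a cyclotomic integer of given house}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to a power of $\log\log x$, how many roots of unity are needed to represent the cyclotomic integers whose conjugates all have absolute value at most $\sqrt{x}$. The answer is $2^k x$, where $k$ is the largest integer for which the product of the first $k$ primes is at most $4^k x$. This sharpens a theorem of Loxton from 1972, which left a factor $\exp(o(\log x/\log\log x))$ undetermined. The upper bound is effective, and it requires only a bound on the mean square of the conjugates.
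\end{abstract}

\tableofcontents

\section{Introduction}

In 1965, R.~M. Robinson~\cite{Robinson} began the study of the relation between two measures of the size of a cyclotomic integer: the absolute values of its conjugates, and the number of roots of unity needed to write it down. The first is trivially bounded by the second. This paper is concerned with the best possible bound in the other direction.

\begin{defn}[Loxton's function]
For a cyclotomic integer $\beta$, write $\house{\beta}$ (the house) for the maximum modulus of a conjugate of $\beta$, and $\Num(\beta)$ for the least number of terms in an expression of $\beta$ as a sum of roots of unity. Put
\[ L(x)=\sup\{\Num(\beta) : \house{\beta}^{\,2}\le x\}. \]
\end{defn}

Let $p_1=2,\ p_2=3,\dots$ be the primes. For $x\ge1$, let $k(x)$ be the largest $k$ such that
\[ p_1p_2\cdots p_k\le 4^kx. \]
We prove the following.

\begin{thm}\label{thm:house}
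For $x\ge16$,
\[ \frac{2^{k(x)}\,x}{(\log\log x)^{3-\sqrt3/2}}\ \ll\ L(x)\ \ll\ \frac{2^{k(x)}\,x}{\log\log x}, \]
with absolute and effectively computable implied constants.
\end{thm}

Here $3-\sqrt3/2=2.13\ldots$. The lower bound comes from products of the numbers $(-1+\sqrt{-p})/2$ for $p\equiv3\pmod4$ and $(\sqrt p+\sqrt{-3})/2$ for $p\equiv1\pmod 4$. By the prime number theorem (see Lemma~\ref{lem:k}), Theorem~\ref{thm:house} gives in particular
\begin{equation}\label{eq:expansion}
\log\frac{L(x)}{x}=\frac{\log2\,\log x}{\log\log x}\left(1+\frac{1+\log4}{\log\log x}+O\Big(\frac1{(\log\log x)^2}\Big)\right).
\end{equation}

The upper bound holds under a weaker hypothesis. Let $\M(\beta)$ be the average of $|\beta'|^2$ over the conjugates $\beta'$ of $\beta$, and put $L^*(x)=\sup\{\Num(\beta):\M(\beta)\le x\}$, so that $L(x)\le L^*(x)$.

\begin{thm}\label{thm:mean}
For $x\ge16$,
\[ \frac{2^{k(x)}\,x}{(\log\log x)^{2}}\ \ll\ L^*(x)\ \ll\ \frac{2^{k(x)}\,x}{\log\log x}, \]
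with absolute and effectively computable implied constants.
\end{thm}

Both upper bounds are obtained by choosing $\eps$ suitably in the next inequality, which contains no unspecified constant.

\begin{thm}\label{thm:explicit}
For $\eps>0$ and an odd prime $p$, let
\[ \kappa_p(\eps)=\max_{2\le z\le p}\ \frac{z^{2+2\eps}+2\cdot4^{\eps}(p-z)}{\big(z^2+(p-z)^2/(p-1)\big)^{1+\eps}}. \]
Then $C(\eps)=\prod_{p\ge3}\kappa_p(\eps)$ converges, and every cyclotomic integer $\beta$ satisfies
\[ \Num(\beta)\le C(\eps)\,\M(\beta)^{1+\eps}. \]
For instance, $\Num(\beta)\le\frac54\,\M(\beta)^2$.
\end{thm}

The closest earlier work is that of Loxton~\cite{Loxton}. He showed that for each $a>\log2$ there is a $c>0$ such that
\[ \house{\beta}^{\,2}\ge c\,n\exp(-a\log n/\log\log n)\qquad\text{whenever }\Num(\beta)=n\ge3, \]
and that $\log 2$ is the limit for such a statement. This identifies the leading term in~\eqref{eq:expansion}, and we know of no later improvement. Already the second term of~\eqref{eq:expansion} contributes a factor larger than every power of $\log x$. Theorems~\ref{thm:house} and~\ref{thm:mean} leave only the power of $\log\log x$ in doubt. We have not been able to determine that power, so we do not obtain $L(x)$ or $L^*(x)$ up to a constant factor.

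\medskip

Loxton's theorem is a basic finiteness statement for the maximal abelian extension of $\Q$. It is used, for example, in the cyclotomic Hilbert irreducibility theorem of Dvornicich and Zannier~\cite{DZ}. For the related problem of classifying cyclotomic integers of small house, see~\cite{Cassels,CMS,RW,BDKM}.

Our argument has the same outline as Loxton's. We remove one prime at a time from the conductor, using identities of Cassels~\cite{Cassels}, and we obtain examples from products over many primes. The new step is Lemma~\ref{lem:points}, an inequality for $p$ points in a Euclidean space, which measures the cost of removing $p$ to within a factor $1+O(1/p)$. It is proved by summing a pointwise inequality containing a term whose total is known to have the right sign. This is the auxiliary function method of Smyth~\cite{Smyth}, which is used alongside Cassels' identities in~\cite{CMS} and~\cite{RW}. There the sign comes from the integrality of a norm, and here it comes from the choice of a base point.

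\subsection{Some Notation}

The letter $p$ always denotes a prime, and $\zeta_n=e^{2\pi i/n}$. Implied constants are absolute and effectively computable. We set $\Num(0)=0$. Clearly $\Num(\alpha+\beta)\le\Num(\alpha)+\Num(\beta)$, and $\Num$ is unchanged on multiplying by a root of unity.

\begin{defn}[Normalized Trace]
The normalized trace of a finite extension of number fields is its trace divided by its degree.
\end{defn}

Cyclotomic fields are abelian over $\Q$, so $\M(\beta)$ is the normalized trace of $\beta\bar\beta$ down to $\Q$. Thus $\M$ is a positive definite quadratic form, and we may regard $\Z[\zeta_n]$ as a lattice in a Euclidean space in which $\M$ is the square of the length. If $\alpha\in\Z[\zeta_m]$ and $\beta\in\Z[\zeta_n]$ with $(m,n)=1$, then $\M(\alpha\beta)=\M(\alpha)\M(\beta)$.

\section{Some Preliminary Results}

\subsection{Removing a prime from the conductor}

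Suppose that $p^a$ exactly divides $n$, with $p^a>2$, and put $\zeta=\zeta_{p^a}$. If $p\nmid j$, the normalized trace of $\zeta^j$ from $\Q(\zeta_n)$ to $\Q(\zeta_{n/p})$ is
\begin{equation}\label{eq:trace}
0\quad\text{if }a\ge2,\qquad\qquad -\frac1{p-1}\quad\text{if }a=1.
\end{equation}

\begin{lem}[Cassels~\cite{Cassels}]\label{lem:cassels}
Every $\beta\in\Z[\zeta_n]$ can be written as $\sum_{j=0}^{p-1}\alpha_j\zeta^j$ with $\alpha_j\in\Z[\zeta_{n/p}]$. For any such expression,
\[ \M(\beta)=\sum_j\M(\alpha_j)\quad\text{if }a\ge2,\qquad
\M(\beta)=\frac1{p-1}\sum_{j<l}\M(\alpha_j-\alpha_l)\quad\text{if }a=1. \]
\end{lem}

\begin{proof}
The ring $\Z[\zeta_n]$ is generated by $\zeta$ over $\Z[\zeta_{n/p}]$, and the latter contains $\zeta^p$. The formulas follow on expanding $\beta\bar\beta$ and applying~\eqref{eq:trace}.
\end{proof}

\subsection{Bounding $\Num$ from below}

A shortest expression for $\beta$ may a priori use roots of unity of any order. The following duality argument takes care of this.

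\begin{lem}\label{lem:dual}
Let $\Phi:\Q(\zeta_n)\to\C$ be $\Q$-linear, with $|\Phi(\xi)|\le1$ for every root of unity $\xi\in\Q(\zeta_n)$. Then $\Num(\beta)\ge|\Phi(\beta)|$ for all $\beta\in\Z[\zeta_n]$.
\end{lem}

\begin{proof}
Write $\beta$ as a sum of $\Num(\beta)$ roots of unity, all lying in $\Q(\zeta_{n'})$ with $n\mid n'$. Take the normalized trace down to $\Q(\zeta_n)$, one prime at a time. This fixes $\beta$. By~\eqref{eq:trace}, it sends each root of unity to $c\xi$, where $\xi$ is a root of unity in $\Q(\zeta_n)$ and $c$ is rational with $|c|\le1$. Now apply $\Phi$.
\end{proof}

\subsection{The size of $k(x)$}

We use the prime number theorem with its classical error term. We also use Mertens' estimate $\sum_{p\le y}1/p=\log\log y+O(1)$, and the fact that each of the classes $1$ and $3$ modulo $4$ contributes $\frac12\log\log y+O(1)$ to this sum.

\begin{lem}\label{lem:k}
Let $x$ be large, and put $k=k(x)$, $P=p_k$ and $X=\log x$. Then
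\begin{equation}\label{eq:window}
1\le x\prod_{p\le P}\frac4p<\frac P2.
\end{equation}
Moreover $\log P=\log X+O(1/\log X)$, and
\[ k=\frac{X}{\log X}\left(1+\frac{1+\log4}{\log X}+O\Big(\frac1{(\log X)^2}\Big)\right). \]
\end{lem}

\begin{proof}
By the definition of $k$, the middle term of~\eqref{eq:window} lies in $[1,p_{k+1}/4)$, and $p_{k+1}<2P$. Taking logarithms and using the prime number theorem, we find
\[ X=\sum_{p\le P}\log p-k\log4+O(\log P)=P\left(1-\frac{\log4}{\log P}+O\Big(\frac1{(\log P)^2}\Big)\right). \]
Solve for $P$ and substitute in $k=\frac{P}{\log P}\big(1+\frac1{\log P}+O((\log P)^{-2})\big)$.
\end{proof}

\section{An inequality for $p$ points in a Euclidean space}

Fix $\eps>0$ and an odd prime $p$, and write $s=1+\eps$. For $z\ge2$ put
\begin{equation}\label{eq:mf}
m(z)=z^2+\frac{(p-z)^2}{p-1}=\frac p{p-1}\big(p+z(z-2)\big),\qquad
f(z)=\frac{z^{2s}+2\cdot4^\eps(p-z)}{m(z)^s}.
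\end{equation}
Thus $\kappa_p=\kappa_p(\eps)$ is the maximum of $f$ on $[2,p]$. We have $f(p)=1$, and $f(z)\le1$ for $z\ge p$. Hence $\kappa_p\ge1$, and $f(z)\le\kappa_p$ for all $z\ge2$.

\begin{lem}\label{lem:points}
Let $v_0,\dots,v_{p-1}$ be points of a Euclidean space. Then
\[ \min_l\ \sum_{j}\|v_j-v_l\|^{2s}\ \le\ \kappa_p\left(\frac1{p-1}\sum_{j<l}\|v_j-v_l\|^2\right)^{s}. \]
\end{lem}

\begin{rem}\emph{The two ends of the interval $[2,p]$ correspond to two competing configurations. At $z=p$, all the points but one coincide. Near $z=2$, the points form two clusters of almost equal size, as the coefficients of a quadratic Gaussian period do.}
\end{rem}

\begin{proof}
Translate so that $\sum v_j=0$, and renumber so that $v_0$ is a shortest vector among the $v_j$. With $R=\sum\|v_j\|^2$, the expression in parentheses equals $pR/(p-1)$. Put $y_j=\|v_j-v_0\|$. We shall bound $\sum y_j^{2s}$.

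If $v_0=0$, then $\sum y_j^{2s}\le R^s$ and we are done. Otherwise scale so that $\|v_0\|=1$. Then $R\ge p$, so there is a $z\ge2$ with
\[ R=(z-1)^2+p-1=p+z(z-2), \]
and $pR/(p-1)=m(z)$. We record three facts about the $y_j$.
\begin{itemize}
\item Every $v_j$ has length at least $1$, so $\|v_j\|^2\le R-(p-1)=(z-1)^2$. Therefore $y_j\le z$.
\item Since $\sum v_j=0$, we have $\sum y_j^2=R+p=2p+z(z-2)$.
\item Let $\psi(y)=\min(y^2,2y)=y^2+1-\max\big(1,(y-1)^2\big)$. As $\|v_j\|\ge\max(1,|y_j-1|)$,
\[ \sum_j\psi(y_j)\ge\sum_j\big(y_j^2+1-\|v_j\|^2\big)=2p. \]
\end{itemize}

Let $y\mapsto Ay-2B$ be the chord of the convex function $y^{2s-1}$ over $[2,z]$, or its tangent at $2$ if $z=2$. Then
\[ A-B=4^\eps,\qquad A(z-2)=z^{2s-1}-2\cdot4^\eps. \]
By convexity $A\ge(2s-1)4^\eps$, so $B\ge0$. We claim that the auxiliary function
\[ Ay^2-B\psi(y)-y^{2s} \]
is nonnegative on $[0,z]$. On $[0,2]$ it equals $y^2(4^\eps-y^{2\eps})$, and on $[2,z]$ it equals $y(Ay-2B-y^{2s-1})$, so the claim holds. Evaluating at each $y_j$ and summing gives
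\begin{align*}
\sum_jy_j^{2s}&\le A\big(2p+z(z-2)\big)-2pB\\
&=z\big(z^{2s-1}-2\cdot4^\eps\big)+2p\cdot4^\eps\\
&=f(z)\,m(z)^s\ \le\ \kappa_p\,m(z)^s.\qedhere
\end{align*}
\end{proof}

\section{An upper bound for $\Num(\beta)$}

This section proves Theorem~\ref{thm:explicit}.

\begin{lem}\label{lem:induction}
If $\beta\in\Z[\zeta_n]$, then $\Num(\beta)\le C_n\M(\beta)^s$, where $C_n$ is the product of $\kappa_p$ over the odd primes $p$ dividing $n$.
\end{lem}

\begin{proof}
We use induction on $n$. For $\beta\in\Z$ we have $\Num(\beta)\le|\beta|\le|\beta|^{2s}$, which covers $n\le2$. If $n>2$, some prime power $p^a>2$ exactly divides $n$. Write $\beta=\sum\alpha_j\zeta^j$ as in Lemma~\ref{lem:cassels}.
\begin{itemize}
\item If $a\ge2$, then $C_n=C_{n/p}$, and
\[ \Num(\beta)\le\sum_j\Num(\alpha_j)\le C_n\sum_j\M(\alpha_j)^s\le C_n\M(\beta)^s. \]
\item If $a=1$, then $p$ is odd and $\sum_j\zeta^j=0$. So $\beta=\sum_j(\alpha_j-\alpha_l)\zeta^j$ for every $l$. By Lemmas~\ref{lem:points} and~\ref{lem:cassels},
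\[ \Num(\beta)\le C_{n/p}\min_l\sum_j\M(\alpha_j-\alpha_l)^s\le C_{n/p}\,\kappa_p\,\M(\beta)^s.\qedhere \]
\end{itemize}
\end{proof}

\subsection{Convergence of the product}

Define the real number
\[ P=4\cdot2^{1/\eps},\qquad\text{so that}\qquad (P/p)^\eps=2(4/p)^\eps\quad\text{and}\quad P^\eps\ge2. \]
For $z\in[2,p]$ we abbreviate
\[ m=m(z),\qquad w=p-z,\qquad b=2(4/m)^\eps. \]
Since $m\ge p$ and $m\ge z^2\ge4$, we have $b\le(P/p)^\eps$ and $b\le2$. From $z^{2\eps}\le m^\eps$ we get
\begin{equation}\label{eq:linear}
f(z)\le\frac{z^2+bw}{m}=1+\frac wm\Big(b-\frac w{p-1}\Big).
\end{equation}

\begin{lem}\label{lem:large}
We have $\prod_{p>P^2}\kappa_p\ll1$, uniformly in $\eps>0$.
\end{lem}

\begin{proof}
Let $p>P^2$, so that $b\le1/2$. If $f(z)>1$, then $w<b(p-1)<p/2$ by~\eqref{eq:linear}, and hence $m\ge z^2>p^2/4$. Also $w(b-w/(p-1))\le b^2p/4$ for every real $w$. Therefore
\[ \kappa_p\le1+\frac{(P/p)^{2\eps}}p. \]
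For $P^j<p\le P^{j+1}$ with $j\ge2$, we have $(P/p)^{2\eps}\le4^{1-j}$, and the sum of $1/p$ over this range is $O(1)$. Summing over $j$ proves the lemma.
\end{proof}

As $\kappa_p\ge1$ for all $p$, Lemmas~\ref{lem:induction} and~\ref{lem:large} give Theorem~\ref{thm:explicit}, except for its last sentence.

\subsection{The case $\eps=1$}

We must show that $C(1)\le5/4$. With $z=2+t$,
\[ f(z)=\Big(\frac{p-1}p\Big)^2\ \frac{8p+24t+24t^2+8t^3+t^4}{p^2+4pt+(2p+4)t^2+4t^3+t^4}. \]
\begin{itemize}
\item $p=3$. Comparing coefficients shows that the second fraction is at most $8/3$. So $\kappa_3\le32/27$.

\item $p=5$. In the second fraction, $8$ times the denominator minus $5$ times the numerator is
\[ t\big((t-2)^2(3t+4)+24-4t\big), \]
which is nonnegative for $0\le t\le3$. So $\kappa_5\le128/125$.

\item $p\ge7$. By~\eqref{eq:mf},
\[ (f(z)-1)\,m^2=w\left(8-\frac{2z^2w}{p-1}-\frac{w^3}{(p-1)^2}\right). \]
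On any subinterval of $[2,p]$, the function $z^2w=z^2(p-z)$ is smallest at an endpoint. For $2\le z\le3$ we therefore have $z^2w\ge4(p-2)$, and also $w^3\ge(p-3)^3\ge8(p-1)$. For $3\le z\le p-1$ we have $z^2w\ge4(p-1)$. In both ranges $f(z)\le1$. For $z\ge p-1$ we use $8w-2z^2w^2/(p-1)\le8(p-1)/z^2$ and $m\ge z^2$. This gives $\kappa_p\le1+8/(p-1)^5$.
\end{itemize}
Since $\sum_{j\ge3}8/(2j)^5<0.01$, we conclude that $C(1)\le\frac{32}{27}\cdot\frac{128}{125}\cdot e^{0.01}<\frac54$.

\section{If $\M(\beta)\le x$, then $\Num(\beta)\ll2^{k(x)}x/\log\log x$}

We keep the notation of the previous section, and estimate $C(\eps)$ for small $\eps$.

\begin{lem}\label{lem:C}
There is an effectively computable $\eps_0>0$ such that, for $0<\eps\le\eps_0$,
\[ C(\eps)\ll\frac1{\log P}\prod_{p\le P}2\Big(\frac4p\Big)^{\eps}. \]
\end{lem}

We take $\eps_0\le1/20$. Put
\[ m_0=m(2)=\frac{p^2}{p-1},\qquad
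\lambda_p=f(2)=\frac{2\cdot4^\eps p}{m_0^s}=\Big(\frac Pp\Big)^\eps\Big(1-\frac1p\Big)^s. \]
By the mean value theorem, the numerator of $f(z)$ satisfies
\[ 2\cdot4^\eps p+z\big(z^{1+2\eps}-2^{1+2\eps}\big)\le\lambda_pm_0^s+(1+2\eps)\,z^{2\eps}\,z(z-2). \]
Since $m_0+z(z-2)\le m$, it follows that
\begin{equation}\label{eq:max}
f(z)\le\max\Big\{\lambda_p,\ (1+2\eps)\big(z^2/m\big)^\eps\Big\}.
\end{equation}
Lemma~\ref{lem:large} disposes of the primes $p>P^2$. We split the others into two ranges.

\subsection{$p\le\sqrt P$}

We have $\lambda_3=\frac43(8/9)^\eps>1.3$. For $5\le p\le\sqrt P$ we have $\lambda_p\ge\sqrt2\,(4/5)^{1.05}>1.1$. In both cases $\lambda_p\ge1+2\eps$, so~\eqref{eq:max} gives
\begin{equation}\label{eq:small}
\kappa_p=\lambda_p\le\Big(\frac Pp\Big)^\eps\Big(1-\frac1p\Big).
\end{equation}

\subsection{$\sqrt P<p\le P^2$}

Here $p^\eps\ge\sqrt2$, so $\eps\ge1/(3\log p)$. By decreasing $\eps_0$ we may assume that $p$ exceeds any given absolute constant. We claim that
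\begin{equation}\label{eq:middle}
\kappa_p\le\max(1,\lambda_p)\Big(1+\frac{200}p\Big).
\end{equation}
Let $z\in[2,p]$. There are three cases.
\begin{itemize}
\item $z^2\le e^{-2}m$. As $(1+2\eps)e^{-2\eps}\le1$, inequality~\eqref{eq:max} gives $f(z)\le\max(1,\lambda_p)$.

\item $z\ge p/10$. By~\eqref{eq:linear}, $f(z)\le1+2p/z^2\le1+200/p$.

\item Neither holds. Then $z^2>p/8$ and $z<p/10$. In particular $z\ge4$, and
\[ \frac m{m_0}=1+\frac{z(z-2)}p\ge1+\frac{z^2}{2p}. \]
We first check that $(m/m_0)^\eps\ge p/w$. If $z\le p^{3/4}$, then since $p$ is large,
\[ \Big(\frac m{m_0}\Big)^\eps\ge\Big(\frac{17}{16}\Big)^\eps\ge1+\frac1{51\log p}\ge1+\frac2{p^{1/4}}\ge\frac pw. \]
If $z>p^{3/4}$, then
\[ \Big(\frac m{m_0}\Big)^\eps\ge\Big(\frac{\sqrt p}2\Big)^\eps\ge2^{1/4-\eps}\ge2^{1/5}>\frac{10}9>\frac pw. \]
Consequently
\[ b=\lambda_p\,\frac p{p-1}\Big(\frac{m_0}m\Big)^\eps\le\lambda_p\,\frac w{p-1}. \]
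By~\eqref{eq:linear}, $f(z)\le\big(z^2+\lambda_pw^2/(p-1)\big)/m\le\max(1,\lambda_p)$.
\end{itemize}
This proves~\eqref{eq:middle}.

\subsection{Conclusion}

The factor $\max(1,\lambda_p)$ is at most $(P/p)^\eps$ if $p\le P$, and equals $1$ if $p>P$. By Mertens' estimate,
\[ \prod_{3\le p\le\sqrt P}\Big(1-\frac1p\Big)\ll\frac1{\log P},\qquad
\prod_{\sqrt P<p\le P^2}\Big(1+\frac{200}p\Big)\ll1. \]
Together with~\eqref{eq:small}, \eqref{eq:middle} and Lemma~\ref{lem:large}, this proves Lemma~\ref{lem:C}.

Now let $x$ be large and $k=k(x)$. Choose $\eps=\log2/\log(p_k/4)$, so that $P=p_k$ and $\eps\le\eps_0$. By Theorem~\ref{thm:explicit}, Lemma~\ref{lem:C} and Lemma~\ref{lem:k},
\[ L(x)\le L^*(x)\le C(\eps)\,x^{1+\eps}\ll\frac{2^kx}{\log P}\Big(x\prod_{p\le P}\frac4p\Big)^\eps
\le\frac{2^kx}{\log P}\Big(\frac P2\Big)^\eps\ll\frac{2^kx}{\log\log x}, \]
because $(P/2)^\eps=2^{1+\eps}$. For bounded $x$, all the estimates in Theorems~\ref{thm:house} and~\ref{thm:mean} follow from $1\le L(x)\le L^*(x)\le\frac54x^2$. The two upper bounds are now proved.

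\section{The upper bound is attained up to a power of $\log\log x$}

\begin{lem}
The lower bounds in Theorems~\ref{thm:house} and~\ref{thm:mean} hold for all large $x$.
\end{lem}

Let $k=k(x)$ and $P=p_k$, and let $S$ be the set of the $k-3$ primes $p$ with $5\le p<P$. Put $F=\Q(\zeta_3)\subset\C$. Both bounds come from one construction, which takes the following data for each $p\in S$:
\begin{itemize}
\item an element $\eta_p\in\Z[\zeta_{3p}]$;
\item a function $\phi_p:\Z/p\Z\to\C$ with $|\phi_p|\le1$ and $\sum_a\phi_p(a)=0$.
\end{itemize}
The $F$-linear relations among the $\zeta_p^a$ are the multiples of $\sum_a\zeta_p^a=0$. Hence there is an $F$-linear map $\Phi_p:F(\zeta_p)\to\C$ with $\Phi_p(\zeta_p^a)=\phi_p(a)$ for all $a$.

To adjust the size of the example we use the polynomials of Shapiro and Rudin~\cite{Rudin}. For every power of two $T$, there are signs $r_0,\dots,r_{T-1}$ such that $|\sum r_tu^t|^2\le2T$ whenever $|u|=1$. Put $\rho=\sum r_t\zeta_{2T}^t$, so that $\M(\rho)\le\house{\rho}^{\,2}\le2T$. The numbers $\zeta_{2T}^t$ with $0\le t<T$ form a basis of $F(\zeta_{2T})$ over $F$. Let $\Phi_2:F(\zeta_{2T})\to\C$ be the $F$-linear map sending $\zeta_{2T}^t$ to $r_t$. Then $\Phi_2(\rho)=T$.

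Let $n=6T\prod_{p\in S}p$. The field $\Q(\zeta_n)$ is the tensor product over $F$ of $F(\zeta_{2T})$ and the fields $F(\zeta_p)$, $p\in S$. Let $\Phi:\Q(\zeta_n)\to\C$ be the product of $\Phi_2$ and the $\Phi_p$. Every root of unity in $\Q(\zeta_n)$ has the form $\zeta_3^{\,j}\zeta_{2T}^{\,t}\prod\zeta_p^{a_p}$, so its image under $\Phi$ has modulus at most $1$. By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:lower}
\Num(\beta)\ge T\prod_{p\in S}|\Phi_p(\eta_p)|,\qquad\text{where }\beta=\rho\prod_{p\in S}\eta_p.
\end{equation}

In each of the two cases below, the size of $\eta_p$ is measured by a positive number $Y_p\le(p+3)/4$. By~\eqref{eq:window} and Mertens' estimate, and because $P\notin S$,
\[ Y:=\prod_{p\in S}Y_p\ll\frac{(\log P)^3}{P}\,x. \]
Thus $2Y\le x$ for large $x$, and we may choose the power of two $T$ so that $x/2<2TY\le x$. Then~\eqref{eq:lower} becomes
\begin{equation}\label{eq:ratio}
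\Num(\beta)\ge\frac x4\prod_{p\in S}\frac{|\Phi_p(\eta_p)|}{Y_p}.
\end{equation}
Write $\chi_p$ for the Legendre symbol. By Gauss,
\[ \gamma_p:=\sum_{\chi_p(a)=1}\zeta_p^a=\frac{-1+g_p}2,\qquad\text{where }g_p^2=\chi_p(-1)\,p. \]

\subsection{The mean square}

Take $\eta_p=\gamma_p$ and $\phi_p=\chi_p$, so that $\Phi_p(\eta_p)=(p-1)/2$. Let $Y_p=\M(\gamma_p)$, which is $(p+1)/4$ by Lemma~\ref{lem:cassels}. The factors of $\beta$ have pairwise coprime conductors, so $\M(\beta)=\M(\rho)Y\le x$. By~\eqref{eq:ratio},
\[ L^*(x)\ge\frac x4\prod_{p\in S}\frac{2(p-1)}{p+1}\gg\frac{2^kx}{(\log P)^2}. \]
With Lemma~\ref{lem:k}, this completes the proof of Theorem~\ref{thm:mean}.

\subsection{The house}

Now we choose $\eta_p$ so that all of its conjugates have the same modulus $\sqrt{Y_p}$.
\begin{itemize}
\item $p\equiv3\pmod4$. Take $\eta_p=\gamma_p$ and $\phi_p=\chi_p$ again. The conjugates of $\eta_p$ are $(-1\pm\sqrt{-p})/2$, so $Y_p=(p+1)/4$ and
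\[ \frac{\Phi_p(\eta_p)}{Y_p}=2\Big(1-\frac2p+O(p^{-2})\Big). \]

\item $p\equiv1\pmod4$. Take $\eta_p=\gamma_p+\zeta_6$. Its conjugates are $(\pm\sqrt p\pm\sqrt{-3})/2$, so $Y_p=(p+3)/4$. Put
\[ \phi_p(0)=-i,\qquad\phi_p(a)=\frac{\chi_p(a)\sqrt{p(p-2)}+i}{p-1}\quad(a\ne0). \]
These values have modulus $1$ and sum to $0$. As $\zeta_6\in F$,
\[ \Phi_p(\eta_p)=\frac{\sqrt{p(p-2)}+i}2-i\zeta_6=\frac{\sqrt{p(p-2)}+\sqrt3}2, \]
and therefore
\[ \frac{\Phi_p(\eta_p)}{Y_p}=2\Big(1-\frac{4-\sqrt3}p+O(p^{-2})\Big). \]
\end{itemize}
We have $\house{\beta}^{\,2}\le2TY\le x$. All the ratios above are positive, so~\eqref{eq:ratio} and Mertens' estimate for the two classes modulo $4$ give
\[ L(x)\gg\frac{2^kx}{(\log P)^{1+(4-\sqrt3)/2}}=\frac{2^kx}{(\log P)^{3-\sqrt3/2}}. \]
With Lemma~\ref{lem:k}, this completes the proof of Theorem~\ref{thm:house}.

\end{document}
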